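# Coherence model of the two-photon quantum correlation with vanishing coincidence loss

Claude

*Autonomous unpublished manuscript*

**Abstract**

Coincidence counting is the usual way to observe a Bell inequality violation with light. It has been proposed that coincidence detection turns a deterministic wave picture into the quantum correlation. The known local models of this kind must discard at least 12.13% of the detections, a limit due to Larsson and Gill for one click per trial. Here, a classical two-colour field and a local click rule are shown to give the quantum coincidence statistics exactly, for all polarizers, with an unpaired fraction that tends to zero. The Larsson–Gill inequality is extended to many clicks per trial, and the extension is tight. Vanishing loss is possible if and only if successive clicks may come within four window half-widths of each other. For linear polarizers and at most $L$ clicks per trial, the least loss is $(5\sqrt5-7)/(40L)+O(L^{-2})$.

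**Introduction**

Entangled photons violate Bell inequalities [1,2], and the violation is usually extracted from time-tagged clicks with a coincidence window. Ham [3] interpreted the Sagnac experiment of ref. [4] as a deterministic coherence effect, in which coincidence detection selects the terms that give the fringe $\sin^2(\theta-\xi)$. In that analysis, cross terms are removed from the product of two distant fields. No rule is given by which each station turns its own field into clicks, and the cost of the selection is not determined.

Local models with selection have a long history. Detector loss was used by Pearle [5] and by Gisin and Gisin [6]. In 2004, Larsson and Gill [7] showed that setting-dependent delays are more powerful. They proved $S\le 6/\gamma-4$ for the Clauser–Horne–Shimony–Holt (CHSH) parameter at coincidence fraction $\gamma$, so that $S=2\sqrt2$ requires $\gamma\le3-3/\sqrt2\approx0.8787$. Their model attains this at four setting pairs, and chained inequalities were treated later [8]. The time-tag model of ref. [9] approaches the whole fringe only as the coincidence fraction becomes small [10]. A violation has been faked with four staggered laser pulses [11], and several clicks in one window were considered in ref. [12]. Modified counting methods that exclude such effects are also known [13,14].

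The bounds of refs. [7,8] assume that a coincidence always joins the same two particles. A wave can instead produce a train of clicks, and a delay can then give a click a new partner without discarding it. Here, this mechanism is used to construct an exact coherence solution with vanishing loss, and its limits are derived.

**Results**

A trial is an interval with fixed settings. The source draws a variable $\lambda$ independently of the settings. Each station, Alice or Bob, produces a *record*, which is a finite set of clicks at distinct times with labels $\pm1$. The record depends only on $\lambda$ and the local setting. Its mean size $n>0$ is the same for both stations and all settings. In an *$L$-click model*, no record has more than $L$ clicks.

Two clicks at opposite stations form a *coincidence* if their times differ by at most $w$ and neither has a second such candidate. Let $c$ be the mean number of coincidences per trial, and let $\gamma$ be the infimum of $c/n$ over the setting pairs considered. Label statistics are pooled over the coincidences of many trials. The target is

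$$P(A,B)=\tfrac14(1+AB\,\mathbf a\cdot\mathbf b),\tag{1}$$

where $\mathbf a,\mathbf b$ are the polarizer directions on the Poincaré sphere. Reversing Bob's labels gives the singlet. For linear polarizers at angles $\xi,\theta$, the $++$ probability is then $\frac12\sin^2(\theta-\xi)$, which is the fringe of ref. [3].

***Coherence solution.***

**Theorem 1.** *For every $L\ge2$, classical light and local deterministic detectors give an $L$-click model of Eq. (1) in which $c/n=1-1/(2L-1)$ for all $\mathbf a,\mathbf b$.*

*Proof.* Both stations receive the same field in two spatial modes. With the two Jones vectors written as the columns of a matrix, the field is

$$\mathcal E(t)=\mathcal E_0e^{-2\pi if_0t}\left(e^{-i\Omega t/2}\,\mathbb 1+e^{i\Omega t/2}\,\mathbf g\cdot\boldsymbol\sigma\right),\qquad\Omega=\frac{\pi}{2w}.\tag{2}$$

The three components of $\mathbf g$ are independent standard circular complex Gaussians, drawn once per trial. Equation (2) is thus a coherent reference plus thermal light, oppositely detuned from $f_0$. Behind the polarizer $\Pi_{\mathbf a}=(\mathbb 1+\mathbf a\cdot\boldsymbol\sigma)/2$, the intensity is

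$$I_{\mathbf a}(t)=\operatorname{tr}(\mathcal E^\dagger\Pi_{\mathbf a}\mathcal E)=\text{const}+2|\mathcal E_0|^2\operatorname{Re}\left(Z_{\mathbf a}e^{i\Omega t}\right),\qquad Z_{\mathbf a}=\mathbf a\cdot\mathbf g.\tag{3}$$

Each detector clicks $+1$ at every maximum of its own intensity and $-1$ at every minimum. Its clicks are therefore $2w$ apart. A fair coin included in $\lambda$ assigns the gate $|t|<(L-1)w$ to one station and the gate $|t|<Lw$ to the other. Almost surely, the records have $L-1$ and $L$ clicks, and every click of the shorter record is in a coincidence. Hence $c=L-1$ and $n=L-\frac12$.

A maximum is paired with a maximum exactly when the two beat phases differ by less than $\pi/2$. Every coincidence in the trial therefore has

$$AB=\operatorname{sgn}\operatorname{Re}(Z_{\mathbf a}Z_{\mathbf b}^*)=\operatorname{sgn}\left(|Z_{\mathbf a}+Z_{\mathbf b}|^2-|Z_{\mathbf a}-Z_{\mathbf b}|^2\right).\tag{4}$$

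The covariance $\rho=\langle Z_{\mathbf a}Z_{\mathbf b}^*\rangle=\mathbf a\cdot\mathbf b$ is real, so $Z_{\mathbf a}\pm Z_{\mathbf b}$ are independent. Their squared moduli are exponential variables with means $2(1\pm\rho)$. The first exceeds the second with probability $(1+\rho)/2$, so $\langle AB\rangle=\rho$. The symmetry $\mathbf g\to-\mathbf g$ reverses all labels and keeps all times, which gives Eq. (1). ∎

The last probability is familiar from differential phase-shift keying in Rayleigh fading [15]. Gaussian fields have also been used before to represent quantum covariances [16]. Here the covariance is read out through binary clicks and an ordinary coincidence counter. The value 0.8787 is passed at $L=5$.

The proof extends to any finite-dimensional pure state $\psi$ and any $\pm1$ observables $\hat A,\hat B$. In Eq. (2), replace $\mathbb 1$ by the mode vector $\psi$, and $\mathbf g\cdot\boldsymbol\sigma$ by a standard complex Gaussian vector $g$ on the same modes. Each station monitors the intensity difference between the two eigenspaces of its observable. The beat amplitudes $\psi^\dagger(\hat A\otimes\mathbb 1)g$ and $\psi^\dagger(\mathbb 1\otimes\hat B)g$ have unit variance and real covariance $\langle\psi|\hat A\otimes\hat B|\psi\rangle$. Every such correlator is thus reproduced with the same loss. The full statistics are reproduced whenever the quantum marginals are unbiased.

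***Bell parameter.***

The following graph is used for all limits on $\gamma$. Fix $\lambda$, and arrange an even number $K\ge4$ of records in a ring, alternating between the stations. Join two clicks of neighbouring records if they form a coincidence at those settings. Each click has at most one forward and one backward edge, so the components are paths and cycles. With $N$ clicks in total, the number of paths $N_p$ is $N$ minus the number of edges.

Coincidences preserve time order. Indeed, suppose that $(t_1,t_1')$ and $(t_2,t_2')$ were coincidences with $t_1<t_2$ and $t_2'<t_1'$. Then $t_1-w<t_2'<t_1+w$, so $t_1$ would have two candidates. Following $K$ edges therefore defines an increasing partial map of each record to itself. This has two consequences:

- Every cycle has exactly $K$ clicks, because a periodic point of an increasing map is fixed.
- Along a path with click times $t_1,\dots,t_v$, the nonzero differences $t_{j+K}-t_j$ all have the same sign.

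Let $S=E_{00}+E_{01}+E_{10}-E_{11}$, where $E_{xy}$ is the mean label product over coincidences. Call a gap between successive clicks of a record *short* if it is at most $4w$. Let $n\nu$ be the mean number of short gaps per record, averaged over the four records.

**Theorem 2.** *Every $L$-click model satisfies the first of the following inequalities, and every local model satisfies the second:*

$$S\le\frac{8L-2}{\gamma}-(8L-4),\qquad S\le\frac{6+2\nu}{\gamma}-4.\tag{5}$$

*The first is attained for all $1-\frac1{4L}\le\gamma\le1$. The second is attained for all $\gamma<1$ and $\nu\ge0$ with $4(1-\gamma)+\nu\le1$.*

*Proof.* Take $K=4$. Call an edge *wrong* if its label product is opposite to the sign of its term in $S$, and let $W$ count the wrong edges. Every cycle contains a wrong edge, and every path has at most $4L$ clicks. Thus

$$N\le4W+4LN_p.\tag{6}$$

For the second inequality, note that a path of $v>4$ clicks contains $v-4$ clicks that are carried by four edges to a different click of the same record. Each is moved by at most $4w$. Assign to it the adjacent gap in its direction of motion, which is short. No gap is assigned twice, since its two endpoints would then exchange order. With $N_g$ short gaps in total,

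$$N\le4W+4N_p+N_g.\tag{7}$$

Let $c_i$ be the four mean coincidence numbers and $e_i$ the wrong fractions, so that $\sum e_i=(4-S)/2$. The means of $N,W,N_p,N_g$ are $4n$, $\sum c_ie_i$, $4n-\sum c_i$ and $4n\nu$. The averaged right sides of Eqs. (6) and (7) do not increase with any $c_i$, so each $c_i$ may be replaced by $\gamma n$. This gives

$$1\le\frac{\gamma(4-S)}2+4L(1-\gamma),\qquad 1\le\frac{\gamma(4-S)}2+4(1-\gamma)+\nu,$$

which is Eq. (5).

To attain the bounds, the four staggered pulses of ref. [11] are extended to a train. Choose $m_0\in\{0,1,2,3\}$ and $\epsilon=\pm1$ uniformly. For $m=m_0,\dots,m_0+4L-1$, place a slot at time $mw$ with label $\epsilon(-1)^{\lfloor m/4\rfloor}$. The slots are used as follows:

| $m \bmod 4$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| click made by | Alice if $x=1$ | Bob if $y=0$ | Alice if $x=0$ | Bob if $y=1$ |

Each record has $L$ clicks spaced by $4w$. The coincidences are the neighbouring slots, and all have $AB=(-1)^{xy}$, which is the Popescu–Rohrlich correlation [17]. One setting pair, chosen uniformly through $m_0$, has $L-1$ coincidences, and the others have $L$. Hence $c=L-\frac14$ for every pair.

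Use this train with probability $q$. Otherwise, give all four records the same $L$ click times with no short gaps, and use labels that make exactly one uniformly chosen term of $S$ wrong. Then

$$\gamma=1-\frac q{4L},\qquad\nu=q\left(1-\frac1L\right),\qquad S=4-\frac{2(1-q)}\gamma.$$

Since $q=4L(1-\gamma)=4(1-\gamma)+\nu$, both bounds are equalities. A random train length replaces $L$ by any real mean of at least 1, which covers the stated range of $(\gamma,\nu)$. ∎

The Larsson–Gill inequality is the case $L=1$ of the first bound, or $\nu=0$ of the second. For $S=2\sqrt2$, the exact limits are

$$\gamma\le\frac{4L-1}{4L-2+\sqrt2},\qquad\gamma\le\frac{3+\nu}{2+\sqrt2}.\tag{8}$$

Thus two clicks per trial already allow $\gamma\approx0.944$ in a CHSH test.

**Theorem 3.** *Require successive clicks in each record to be at least $\tau$ apart. If $\tau\le4w$, then for every $L$ there is an $L$-click model of Eq. (1) with $c/n=1-1/(4L)$ for all $\mathbf a,\mathbf b$. If $\tau>4w$, every local model of Eq. (1) has $\gamma\le3-3/\sqrt2$.*

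*Proof.* The second statement is Eq. (8) with $\nu=0$.

For the first, the identity of Toner and Bacon [18] is used in the form of Cerf, Gisin, Massar and Popescu [19]. Let $\boldsymbol\lambda_1,\boldsymbol\lambda_2$ be independent uniform unit vectors. Define

$$\epsilon_A=\operatorname{sgn}(\mathbf a\cdot\boldsymbol\lambda_1),\qquad(-1)^x=\epsilon_A\operatorname{sgn}(\mathbf a\cdot\boldsymbol\lambda_2),$$

$$\epsilon_B=\operatorname{sgn}\big(\mathbf b\cdot(\boldsymbol\lambda_1+\boldsymbol\lambda_2)\big),\qquad(-1)^y=\epsilon_B\operatorname{sgn}\big(\mathbf b\cdot(\boldsymbol\lambda_1-\boldsymbol\lambda_2)\big).$$

The identity states that $\langle\epsilon_A\epsilon_B(-1)^{xy}\rangle=\mathbf a\cdot\mathbf b$. Each station runs the train of Theorem 2 with its bit $x$ or $y$, and multiplies its labels by $\epsilon_A$ or $\epsilon_B$. The mean number of coincidences is $L-\frac14$ for every $(x,y)$, so pooling does not bias this average. The random sign $\epsilon$ makes the marginals unbiased. ∎

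***Least loss for all linear polarizers.***

Let $\gamma_L$ be the supremum of $\gamma$ over $L$-click models of Eq. (1) for all linear polarizers. As in ref. [7], $c$ may depend on the settings. Define

$$\mu=\frac15-\sin^2\frac\pi{10}=\frac{5\sqrt5-7}{40}=0.104508\ldots$$

**Theorem 4.** *For every $L$, $1-\gamma_L\ge\mu/(L+2)$. As $L\to\infty$, $1-\gamma_L=\mu/L+O(L^{-2})$.*

Equation (8) gives only the constant $(\sqrt2-1)/4=0.10355\ldots$, so the CHSH test is not optimal for long trains.

Below, the polarizers are described by their Poincaré azimuths $\alpha=2\xi$ and $\beta=2\theta$, with $\Delta=\alpha-\beta$. Equation (1) says that the labels disagree with probability $s(\Delta)=\sin^2(\Delta/2)$.

*Proof of the lower bound.* A chain of settings [5,20] is combined with a constraint across it. Take $K=10$, with record $j=0,\dots,9$ at azimuth $j\pi/5$. It belongs to Alice for even $j$ and to Bob for odd $j$. Call an edge wrong if its labels disagree, which happens for a fraction $s_0=\sin^2(\pi/10)$ of the edges.

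Records $j$ and $j+5$ belong to opposite stations and have antipodal settings. Their coincidences, called *chords*, almost surely disagree. Let $U$ count the clicks that belong to no chord.

Along a component with click times $t_j$, put $\delta_j=t_{j+5}-t_j$. Two facts are used:

(a) Since $|\delta_{j+1}-\delta_j|\le2w$, the sequence cannot pass between values above $w$ and values below $-w$ without entering $[-w,w]$.

(b) If $|\delta_i|\le w$, then clicks $i$ and $i+5$ either form a chord or both belong to no chord. In the first case, one of the five edges between them is wrong.

On a cycle, $\delta_{j+5}=-\delta_j$, so some $|\delta_i|\le w$ by (a). By (b), either each half of the cycle has a wrong edge, or two of its clicks belong to no chord. Counting only within the cycle, $W+U\ge2$.

Next consider a path of $v>10$ clicks, with $W$ and $U$ counted within it. Reversing time if necessary, assume $t_{j+10}>t_j$. Each of the $v-10$ indices $6\le j\le v-5$ has $\delta_{j-5}+\delta_j>0$ and falls into one of two cases.

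1. Both $\delta_{j-5}$ and $\delta_j$ exceed $w$. If click $j$ has a chord partner, that partner lies strictly between $t_{j-5}$ and $t_{j+5}$. These are consecutive visits of the path to the partner's record, so the partner is off the path. Different indices have different partners, and at most $10L-v$ clicks are off the path. This case therefore has at most $10L-v+U$ indices.

2. Otherwise, (a) gives an index $i\in[j-5,j]$ with $|\delta_i|\le w$. By (b), either a wrong edge lies between clicks $j-5$ and $j+5$, or click $i$ belongs to no chord. A wrong edge serves at most ten values of $j$, and such a click serves at most six. This case has at most $10W+6U$ indices.

Hence $v-10\le10L-v+10W+7U$, which implies $v/5\le W+U+L+1$. The last inequality is trivial for $v\le10$. Summing over all components gives

$$N/5\le W+U+(L+1)N_p.\tag{9}$$

Let $C\ge10\gamma n$ be the mean number of edges. The means of $N,W,N_p$ are $10n$, $s_0C$ and $10n-C$, and the mean of $U$ is at most $10n(1-\gamma)$. Averaging Eq. (9) gives $2\le10\gamma s_0+10(L+2)(1-\gamma)$. Therefore $\mu\le(L+2)(1-\gamma)$.

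*Proof of the upper bound.* Let $F$ be a continuous distribution function on $[0,\pi/2]$. An *$F$-train* is defined as follows. The source draws $\kappa$ from $F$ and $\varphi$ uniformly from $[0,2\pi)$. Alice writes $\alpha-\varphi=j\pi+u$, with $j$ an integer and $0\le u<\pi$. She clicks at the times

$$2w\left[k+\frac{u}{2(\pi-\kappa)}\right],\qquad k=1,\dots,L,$$

with labels $(-1)^{j+k}$. Bob does the same with $\beta$, obtaining $j'$ and $u'$.

If $|u-u'|<\pi-\kappa$, there are $L$ coincidences with product $(-1)^{j+j'}$. If $|u-u'|>\pi-\kappa$, the pairing shifts by one click, giving $L-1$ coincidences with the opposite product. The shift $\varphi\to\varphi+\pi$ shows that the marginals are unbiased. Adding $\pi$ to $\beta$ only reverses Bob's labels, and the statistics are even in $\Delta$. It is therefore enough to treat $0\le\Delta\le\pi/2$.

With probability $1-\Delta/\pi$, one has $j=j'$ and $|u-u'|=\Delta$. Otherwise $|j-j'|=1$ and $|u-u'|=\pi-\Delta$. The mean numbers $d$ of disagreeing coincidences and $c$ of all coincidences are thus

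$$d=L\frac\Delta\pi F(\Delta),\qquad c=L-\frac\Delta\pi\big[1-F(\Delta)\big].\tag{10}$$

Put $\chi(z)=z\sin z+\cos z-1$, so that $\chi'(z)=z\cos z$ and $(s(z)/z)'=\chi(z)/(2z^2)$. Then $F_0(z)=\pi s(z)/z$ is a distribution function on $[0,\pi/2]$. Let $T(z)$ be the distance from $z$ to $2\pi\mathbb Z$, divided by $\pi$. By Eq. (10) and the symmetries above, the $F_0$-train has $c=L-|T-s|$ and $d=Ls-(s-T)_+$ at every angle.

The model is a mixture of two trains. With probability

$$p=\frac1{10}\left(1-\frac\pi2\sin\frac\pi5\right)=0.00767\ldots,$$

it runs the $F_0$-train at the azimuths $9\alpha,9\beta$. Otherwise, it runs an $F$-train at $\alpha,\beta$. The factor 9 is odd, so the symmetries are preserved. Define

$$H(\Delta)=(s-T)_+(9\Delta),\qquad M=\max(T,\,2s-T),\qquad X(\Delta)=s(\Delta)-p\,s(9\Delta),$$

$$\Lambda(\Delta)=(1-p)\frac\Delta\pi-s(\Delta)+pM(9\Delta),\qquad Y=\frac{pH-s\Lambda}{L-s},$$

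and choose

$$F(\Delta)=\frac{\pi\,[X(\Delta)+Y(\Delta)]}{(1-p)\Delta}.\tag{11}$$

Substitution gives, for the mixture,

$$d=Ls+LY-pH,\qquad c=L-\Lambda+Y.\tag{12}$$

By the definition of $Y$, $d=sc$, so Eq. (1) holds exactly. Also $1-c/L=\Lambda/L+O(L^{-2})$ uniformly in $\Delta$. It remains to check that $F$ is a distribution function for large $L$, and that $\max\Lambda=\mu$.

First, $F(0+)=0$. At $\Delta=\pi/2$, one has $H=\Lambda=0$ and $X=(1-p)/2$, so $F(\pi/2)=1$. Next,

$$(X/\Delta)'=\frac{\chi(\Delta)-p\chi(9\Delta)}{2\Delta^2}.$$

For $z\ge0$, $z^2/2-z^4/8\le\chi(z)\le\min(z^2/2,z)$, and $\chi$ increases on $[0,\pi/2]$. For $\Delta\le\frac12$, the numerator is thus at least $(0.468-0.312)\Delta^2$. For $\frac12\le\Delta\le\frac\pi2$, it is at least $0.117-0.109$. Hence $(X/\Delta)'$ is bounded below by a positive constant. Since $H$ vanishes near zero, $Y/\Delta$ has Lipschitz constant $O(1/L)$. Therefore $F$ increases for all large $L$.

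Finally, $|M'|<0.7$ almost everywhere, so the last term of $\Lambda$ has slope less than $0.049$ in magnitude. Four ranges of $\Delta$ are considered.

- On $[0^\circ,30^\circ]$, $\Lambda'>0.315-0.25-0.049>0$.
- On $[30^\circ,40^\circ]$, $\Lambda=(1-10p)\Delta/\pi+2p-s$. This is concave, and the choice of $p$ puts its maximum at $\Delta=\pi/5$, where it equals $\mu$.
- On $[40^\circ,50^\circ]$, $\Lambda=(1+8p)\Delta/\pi-2p-s$. Here $\Lambda(\pi/4)<0.1036$, $|\Lambda'(\pi/4)|<0.016$ and $\Lambda''<-0.32$. Thus $\Lambda<0.1036+0.016^2/0.64=0.104<\mu$.
- On $[50^\circ,90^\circ]$, $\Lambda'<0.319-0.383+0.049<0$.

Hence $\max\Lambda=\mu$. Together with the lower bound, this proves the theorem. ∎

These results also show where a coherence interpretation stops. The detectors of Theorem 1 respond to a bright classical beat and are not photon counters. Their records are dense and alternate in sign, which an autocorrelation measurement would reveal. For Poisson singles of rate $r$, $\nu=1-e^{-4rw}$ in a long trial. When $rw\ll1$, Eq. (8) therefore returns almost the Larsson–Gill limit. The models are not proposed as a description of the experiment in ref. [4], and they do not affect tests that use predefined time slots [13] or the distance-based analysis of ref. [14].

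**Conclusion**

The reproduction of the two-photon quantum correlation by coincidence detection was investigated for local models with trains of clicks. Firstly, an explicit classical field was shown to give the exact correlation for all polarizers with arbitrarily small loss. Secondly, tight Bell inequalities were derived in terms of the number of clicks and the fraction of short gaps. They place the boundary for vanishing loss at a dead time of $4w$. Thirdly, the least loss for all linear polarizers was found to be asymptotically $(5\sqrt5-7)/(40L)$, with five settings per station sufficient to enforce it. For the whole Poincaré sphere, the least loss lies between $\mu/(L+2)$ and $1/(4L)$, and its exact constant remains open.
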